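\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[pro]{Example}
\theoremstyle{remark}
\newtheorem{rem}[pro]{Remark}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\id}{id}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\title{Decomposition of the diagonal, Jacobians of curves, and minimal cohomology classes in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Achter, Casalaina-Martin and Vial that extends to arbitrary characteristic Voisin's criterion for a threefold to admit a cohomological decomposition of the diagonal. A decomposition yields an idempotent endomorphism of the Jacobian of a curve. Its image is the algebraic representative, the Poincar\'e divisor gives the universal codimension-two cycle, and an explicit one-cycle built from the symmetric square of the curve represents the minimal class. The same construction shows that the canonical auto-duality is an isomorphism under a purely cohomological hypothesis.
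\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the obstructions to stable rationality of a threefold that come from cycles of codimension $2$. Their history begins with Clemens and Griffiths \cite{CG}, who proved that the intermediate Jacobian $(J,\Theta)$ of a rational complex threefold is a product of Jacobians of curves. Its minimal class $[\Theta]^{g-1}/(g-1)!$, where $g=\dim J$, is then the class of an effective one-cycle. Voisin \cite{V13,V15,V17} found the counterpart for stable rationality. She characterized the rationally connected complex threefolds with a cohomological decomposition of the diagonal by three conditions: the cohomology has no torsion, $J$ carries a universal codimension-$2$ cycle, and the minimal class is algebraic. Achter, Casalaina-Martin and Vial \cite[Thm.~2]{ACMV} extended this criterion to every characteristic. Our purpose is to give a short proof of their theorem, which is Theorem~\ref{T:main} below.

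Let $X$ be a smooth projective threefold over an algebraically closed field $k$, let $\ell\neq\operatorname{char}k$ be a prime, and let $\A^2(X)\subseteq\CH^2(X)$ be the group of algebraically trivial classes. Two maps take the place of the Abel--Jacobi map, namely Murre's algebraic representative and the $\ell$-adic Bloch map:
\[
\phi:\A^2(X)\longrightarrow \Ab^2_{X/k}(k),\qquad
\lambda:T_\ell\A^2(X)\longrightarrow H^3(X,\ZZ_\ell(2))_\tau .
\]
The subscript $\tau$ denotes the quotient by torsion. A \emph{universal cycle} is a class $Z\in\CH^2(\Ab^2_{X/k}\times X)$ whose fibers $Z_a$ are algebraically trivial and satisfy $\phi(Z_a)=a$. Given one, the symmetric divisor class $-{}^tZ\circ Z$ defines a symmetric homomorphism
\[
\Theta_Z:\Ab^2_{X/k}\longrightarrow\widehat{\Ab}{}^2_{X/k},\qquad a\longmapsto -Z^*(Z_a-Z_0).
\]
It stands in for the principal polarization, and it has the following properties \cite[Thm.~1(2),(3)]{ACMV}.

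\begin{main}[Auto-duality]\label{T:dual}
Let $X$ be a smooth projective threefold over a perfect field $K$ with algebraic closure $k$.
\begin{enumerate}
\item Suppose that $\lambda\otimes\QQ_\ell$ is bijective and that $X_k$ has a universal cycle $Z$. Then $\Theta_X:=\Theta_Z$ is a symmetric isogeny, does not depend on $Z$, and is defined over $K$.
\item If $X_k$ is stably rational, then the hypotheses of (1) hold and $\Theta_X$ is an isomorphism.
\end{enumerate}
\end{main}

For $R=\ZZ$ or $\ZZ_\ell$, a \emph{strict cohomological $R$-decomposition of the diagonal} is an equality
\[
[\Delta_X]=[Z_1]+[Z_2]\quad\text{in }H^6(X\times X,\ZZ_\ell(3)),
\]
where $Z_1$ and $Z_2$ are cycles with coefficients in $R$, supported respectively on $D\times X$ for a divisor $D$ and on $X\times\Sigma$ for a finite set $\Sigma$.

\begin{main}[Cohomological decomposition of the diagonal]\label{T:main}
Let $X$ be a smooth projective threefold over an algebraically closed field $k$, let $\ell\ne\operatorname{char}k$ be a prime, and put $g=\dim\Ab^2_{X/k}$. A strict cohomological $\ZZ$-decomposition of the diagonal implies the following.
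\begin{enumerate}
\item[(1)] $H^1(X,\ZZ_\ell)=0$.
\item[(2)] Each $\ZZ_\ell$-module $H^{2i}(X,\ZZ_\ell(i))$ is generated by classes of integral algebraic cycles.
\item[(3)] The Bloch map $\lambda$ is bijective.
\item[(3$'$)] The map $T_\ell\phi:T_\ell\A^2(X)\to T_\ell\Ab^2_{X/k}$ is bijective.
\item[(4)] $H^\bullet(X,\ZZ_\ell)$ is torsion-free.
\item[(5)] $X$ has a universal cycle.
\item[(6)] $T_\ell\Theta_X$ is bijective, and $[\Theta_X]^{g-1}/(g-1)!$ is the class of a one-cycle with integer coefficients.
\end{enumerate}
Moreover, $\Theta_X$ is then itself an isomorphism. Conversely, conditions (1)--(6), including (3$'$), imply that the diagonal has a strict cohomological $\ZZ_\ell$-decomposition.
\end{main}

That $\Theta_X$ is an isomorphism is a small gain, since in \cite{ACMV} this is deduced from a decomposition in the Chow group.

The proof of Theorem~\ref{T:main} has three steps. First, composing the decomposition with its transpose gives a curve $C$ and cycles $\Gamma,\Gamma'\in\CH^2(C\times X)$ with $\Gamma_*\Gamma'^*=\id$ on $H^3(X,\ZZ_\ell)$. Second, $\Gamma'^*\Gamma_*$ is an idempotent endomorphism of the Jacobian of $C$, and its image satisfies the universal property of $\Ab^2_{X/k}$. This gives (3), (3$'$) and (5) together. Third, $\Gamma$ and $\Gamma'$ define morphisms $f,f':C\to\Ab^2_{X/k}$, and by addition morphisms $F,F'$ on the symmetric square of $C$. If $L$ is a divisor of class $\pm[\Theta_X]$, then the minimal class is represented, up to sign, by
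\[
\deg(f'^*L)\,f_*[C]-F_*F'^*L .
\]

Several ideas come from earlier work. The arguments for (1), (2) and (4) are those of Bloch--Srinivas \cite{BS} and Voisin \cite{V13}, and the converse is also Voisin's argument, as is the use of a Poincar\'e divisor to build a universal cycle. Composing with the transpose is her device \cite[Thm.~3.1]{V17}; Shen \cite[\S3.1]{She} used it without normal crossings. For Chow decompositions, \cite[Thm.~4.2]{ACMV} obtains an idempotent on the motive of a curve, and our Lemma~\ref{L:rigid} is an elementary form of the principle behind \cite[Prop.~8.1]{ACMV}. The relation between minimal classes and direct summands of Jacobians is due to Beckmann--de Gaay Fortman \cite{BGF} and Voisin \cite{V22}. See Schreieder \cite[\S5]{Sch} for complex threefolds and Scavia--Suzuki \cite{SS} for arbitrary fields.

The simplification lies in the second and third steps. The proof of (6) in \cite{ACMV}, following \cite{V17,Mb}, needs a \emph{symmetric} factorization $\id=\sum n_i\Gamma_{i*}\Gamma_i^*$, which it obtains from embedded resolution of singularities in the threefold. The formula above accepts any pair $\Gamma,\Gamma'$. It also replaces the integral Fourier transform of \cite{BGF} (where symmetric powers of curves are mentioned as another approach over $\mathbb C$), and it has integer coefficients in every characteristic. Constructing $\Ab^2_{X/k}$ inside a Jacobian removes the need for the theory in \cite[\S\S8--12]{ACMV}, with its miniversal cycles, theorems of Rojtman and Beauville on torsion zero-cycles, coniveau filtration and hard Lefschetz theorem. Beyond the foundations of cycles, \'etale cohomology and abelian varieties, our proof of Theorem~\ref{T:main} uses only resolution of surfaces and the functoriality and injectivity of the Bloch map.

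We do not revisit the application to quartic double solids \cite[Thm.~3]{ACMV}. The remaining assertion of the introduction of \cite{ACMV}, its Theorem~1(1), concerns rationally chain connected threefolds and plays no part in Theorem~\ref{T:main}. We treat it in an appendix because it needs a correction: the canonical isogeny exists and its degree is a power of the characteristic exponent, but it need not be purely inseparable.

\subsection*{Outline}
After the preliminaries of \S\ref{S:pre}, the three steps occupy \S\ref{S:curve}, \S\ref{S:univ} and \S\ref{S:min}. The proofs of both theorems are completed in \S\ref{S:proofs}. Nothing in these sections depends on the appendix.

\subsection*{Conventions}
Curves and surfaces are smooth, projective and equidimensional, but possibly disconnected. We write $J(C)=\Pic^0(C)$, so that $J(C)(k)=\A^1(C)$. We fix an isomorphism $\ZZ_\ell(1)\cong\ZZ_\ell$, and we put $H^i(Y)=H^i(Y,\ZZ_\ell)$ and $\langle a,b\rangle_Y=\int_Ya\cup b$. For a correspondence $\Gamma$ on $Y\times X$ we put $\Gamma^*=({}^t\Gamma)_*$, so that $\langle\Gamma_*a,\xi\rangle_X=\langle a,\Gamma^*\xi\rangle_Y$. When $g=0$, condition (6) is vacuous and the minimal class is taken to be zero.

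\section{Preliminaries on regular homomorphisms and the Bloch map}\label{S:pre}

In this section we list the facts that we use, and compare $\phi$ with $\lambda$ by testing them on curves.

\subsection{Regular homomorphisms}
Let $B$ be an abelian variety. A homomorphism $\rho:\A^2(X)\to B(k)$ is \emph{regular} if $t\mapsto\rho(Z_t)$ is a morphism $T\to B$ for every smooth variety $T$ and every $Z\in\CH^2(T\times X)$ with algebraically trivial fibers. The algebraic representative $\phi$ is by definition the initial regular homomorphism; it exists by \cite{Mur,Ka}. We abbreviate $\Ab^2_{X/k}$ to $A$.

By a \emph{family} $(C,\Gamma)$ we mean a curve $C$ and a class $\Gamma\in\CH^2(C\times X)$. By the definition of algebraic equivalence, $\A^2(X)$ is the union of the groups $\Gamma_*\A^1(C)$. For regular $\rho$, the map $\rho\Gamma_*:J(C)\to B$ is a homomorphism of abelian varieties, as one sees by composing $\Gamma$ with a Poincar\'e divisor on $J(C)\times C$. In the other direction, $\Gamma^*:\A^2(X)\to J(C)(k)$ is regular, by the universal property of the Picard scheme.

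Choose a base point $c_0$ on each component of $C$. The \emph{morphism attached to} $(C,\Gamma)$ is $f:C\to A$, $c\mapsto\phi(\Gamma_c-\Gamma_{c_0})$. It induces $f_*=\phi\Gamma_*:J(C)\to A$.

\subsection{The Bloch map}
For smooth projective $Y$, Bloch's construction gives maps
\[
T_\ell\A^n(Y)\longrightarrow H^{2n-1}(Y)_\tau
\]
that commute with correspondences \cite[Prop.~3.5]{Bl}. For $n=1$ this map is the Kummer isomorphism \cite[Prop.~3.6]{Bl}, which we treat as an identification. For $n=2$ it is the map $\lambda$, and it is injective by the Merkurjev--Suslin theorem \cite[Cor.~4]{CSS}.

\subsection{Abelian varieties}
A homomorphism of abelian varieties is determined by its action on $T_\ell$. We have $H^\bullet(A)=\bigwedge^\bullet H^1(A)$ and $T_\ell\widehat A=H^1(A)$. Poincar\'e duality identifies $T_\ell A$ with $H^{2g-1}(A)$. We choose the sign so that, for any morphism $f$ from a curve $C$ to $A$, the homomorphism $f_*:J(C)\to A$ acts on Tate modules as the Gysin map.

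A symmetric homomorphism $\Theta:A\to\widehat A$ comes from a line bundle. Its first Chern class $[\Theta]\in\bigwedge^2H^1(A)$ is, up to a sign that will not matter, the alternating form $(s,t)\mapsto\langle s,\Theta t\rangle_A$ on $T_\ell A$. Finally, $\int_A[\Theta]^g/g!$ is an integer by Riemann--Roch. See \cite[\S\S16, 19, 20, 23]{Mum}.

\subsection{Testing on curves}

\begin{lem}\label{L:rigid}
Two regular homomorphisms $\rho,\rho':\A^2(X)\to B(k)$ with $T_\ell\rho=T_\ell\rho'$ are equal.
\end{lem}

\begin{proof}
For each family $(C,\Gamma)$, the homomorphisms $\rho\Gamma_*,\rho'\Gamma_*:J(C)\to B$ agree on Tate modules, so they are equal. The groups $\Gamma_*\A^1(C)$ cover $\A^2(X)$.
\end{proof}

When $T_\ell\phi$ is bijective, we put $\iota=\lambda\circ(T_\ell\phi)^{-1}:T_\ell A\to H^3(X)_\tau$. If $f$ is attached to $(C,\Gamma)$, then $f_*=\phi\Gamma_*$, and the functoriality of the Bloch map gives
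\begin{equation}\label{E:iota}
\Gamma_*=\iota f_*:H^1(C)\longrightarrow H^3(X)_\tau .
\end{equation}

\begin{lem}\label{L:Z}
Suppose that $Z$ is a universal cycle and that $T_\ell\phi$ is injective. Then $T_\ell\phi$ is bijective, $\iota=Z_*$, and $T_\ell\Theta_Z=-Z^*Z_*$. Consequently
\begin{equation}\label{E:theta}
\langle s,\Theta_Z t\rangle_A=-\langle\iota s,\iota t\rangle_X\qquad(s,t\in T_\ell A),
\end{equation}
and $\Theta_Z$ does not depend on $Z$.
\end{lem}

\begin{proof}
We may assume $g\geq1$. Let $i:C\to A$ be a smooth curve cut out by hyperplane sections. By the weak Lefschetz theorem, $i_*:H^1(C)\to T_\ell A$ is surjective. Put $\Gamma=(i\times\id)^*Z$. On $J(C)$ we have
\[
\phi\Gamma_*=i_*,\qquad \Theta_Z\,i_*=-Z^*\Gamma_*,
\]
the first because $Z$ is universal and the second by the definition of $\Theta_Z$. The first equality shows that $T_\ell\phi$ is surjective and that $\iota i_*=\Gamma_*=Z_*i_*$ on $H^1(C)$. The second gives $T_\ell\Theta_Z\circ i_*=-Z^*Z_*i_*$. Now cancel $i_*$. Formula \eqref{E:theta} follows by adjunction, and its right side does not involve $Z$.
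\end{proof}

\section{Factoring the diagonal through a curve}\label{S:curve}

The following proposition is the only place where a decomposition of the diagonal is used.

\begin{pro}\label{P:curve}
Suppose that $X$ has a strict cohomological $\ZZ$-decomposition of the diagonal. Then (1), (2) and (4) hold, and there are a curve $C$ and classes $\Gamma,\Gamma'\in\CH^2(C\times X)$ such that
\begin{equation}\label{E:factor}
\Gamma_*\Gamma'^*=\id\quad\text{on }H^3(X).
\end{equation}
\end{pro}

\begin{proof}
Let $V$ be a component of $Z_1$. Its first projection has dimension $r\leq2$, so it has a resolution $S'$ \cite{Li}. The strict transform of $V$ in $S'\times X$ maps birationally onto $V$. Replace $S'$ by $S'\times\mathbb P^{2-r}$, placing the strict transform over a point of $\mathbb P^{2-r}$, and take the disjoint union over all $V$. We obtain a surface $S$, a morphism $j:S\to X$ and a class $W\in\CH^2(S\times X)$ with $Z_1=(j\times\id)_*W$.

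The cycle $Z_2$ and its transpose act as zero on $H^i(X)$ for $1\leq i\leq5$. In these degrees, therefore, both compositions
\[
H^i(X)\xrightarrow{\,W^*\,}H^{i-2}(S)\xrightarrow{\,j_*\,}H^i(X),\qquad
H^i(X)\xrightarrow{\,j^*\,}H^{i}(S)\xrightarrow{\,W_*\,}H^i(X)
\]
are the identity. Use the first for $i\leq3$ and the second for $i\geq4$. The groups $H^{-1}(S)$ and $H^5(S)$ vanish, $H^1(S)$ is torsion-free, and $H^0(S)$ and $H^4(S)$ are free on classes of cycles. This proves (1), (2) and (4), the degrees $0$ and $6$ being clear.

On $H^3(X)$, composing the two identities gives $\id=W_*(j^*j_*)W^*$. The map $j^*j_*$ is the action of $(j\times j)^*\Delta_X\in\CH^3(S\times S)$, which is a one-cycle. Normalizing its components, we get curves $C_a$, morphisms $u_a,v_a:C_a\to S$ and integers $n_a$ such that $j^*j_*=\sum_a n_a\,u_{a*}v_a^*$. Let $C=\coprod_aC_a$, and on $C_a\times X$ put
\[
\Gamma=n_a(u_a\times\id)^*W,\qquad\Gamma'=(v_a\times\id)^*W .
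\]
Then $\Gamma_*\Gamma'^*=\sum_an_aW_*u_{a*}v_a^*W^*=\id$.
\end{proof}

\begin{rem}
Condition (2) is called $\ZZ$-algebraicity in \cite{ACMV}. The proof shows more precisely that the even K\"unneth components of $[\Delta_X]$ are sums of products of integral cycles. For example, if $s_b$ is a point of the component $S_b$ of $S$, the component in $H^2(X)\otimes H^4(X)$ is the class of $\sum_b j_*[S_b]\times W_*[s_b]$.
\end{rem}

\section{Idempotents on Jacobians, universal cycles, and self-duality}\label{S:univ}

In this section we read off the algebraic representative and the inverse of $\Theta_X$ from \eqref{E:factor}.

\begin{pro}\label{P:univ}
Assume \eqref{E:factor}. Then $e=\Gamma'^*\Gamma_*$ is an idempotent endomorphism of $J(C)$, its image is $\Ab^2_{X/k}$, and (3), (3$'$) and (5) hold.
\end{pro}

\begin{proof}
By \eqref{E:factor} we have $e^2=e$ on $T_\ell J(C)=H^1(C)$, hence on $J(C)$. Let $B$ be the image of $e$, and consider
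\[
\psi=e\Gamma'^*:\A^2(X)\longrightarrow B(k),\qquad w=\Gamma_*|_B:B(k)\longrightarrow\A^2(X).
\]
The map $\psi$ is regular, and $\psi w=e^2|_B=\id$. Restrict a Poincar\'e divisor to $B\times C$ and compose it with $\Gamma$. This gives $Z\in\CH^2(B\times X)$ with $Z_b=w(b)$ for all $b\in B(k)$.

The map $w\psi=(\Gamma_*\Gamma'^*)^2$ is induced by a correspondence that acts as the identity on $H^3(X)$. Since $\lambda$ is injective, $T_\ell(w\psi)=\id$. Thus $T_\ell\psi$ is bijective.

Let $\rho:\A^2(X)\to B'(k)$ be any regular homomorphism. Then $\rho w:B\to B'$ is a homomorphism of abelian varieties. The regular homomorphisms $\rho$ and $(\rho w)\psi$ agree on Tate modules, so they are equal by Lemma~\ref{L:rigid}. Hence $\rho$ factors through $\psi$, and it does so uniquely because $\psi$ is surjective. Therefore $(B,\psi)$ is the algebraic representative and $Z$ is a universal cycle. This proves (3$'$) and (5).

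Finally, the image of $\lambda$ contains $\Gamma_*H^1(C)$, which is all of $H^3(X)$ by \eqref{E:factor}. This proves (3).
\end{proof}

\begin{pro}\label{P:iso}
Assume \eqref{E:factor}, and let $f,f':C\to A$ be attached to $\Gamma,\Gamma'$. Then $\Theta_X$ is an isomorphism, with inverse $-f_*f'^*:\widehat A\to J(C)\to A$.
\end{pro}

\begin{proof}
By Proposition~\ref{P:univ} and Lemma~\ref{L:Z}, the map $Z_*=\iota$ is bijective. Formula \eqref{E:iota} and its adjoint read
\begin{equation}\label{E:adj}
\Gamma_*=Z_*f_*,\qquad\Gamma^*=f^*Z^*,
\end{equation}
and likewise for $\Gamma'$. So \eqref{E:factor} says that $Z_*f_*f'^*Z^*=\id$, or equivalently that $f_*f'^*Z^*Z_*=\id$. Thus $-f_*f'^*\Theta_X$ is the identity on $T_\ell A$, hence on $A$. As $\dim A=\dim\widehat A$, the result follows.
\end{proof}

\section{Symmetric squares and minimal cohomology classes}\label{S:min}

We now express the minimal class in terms of the cup product on $X$, and then write down a cycle that represents it.

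\subsection{The minimal class as a bilinear form}\label{SS:form}
Assume only (3), (3$'$) and (5), and let $Z$ be a universal cycle. By Lemma~\ref{L:Z}, the map $Z_*:T_\ell A\to H^3(X)_\tau$ is bijective. By Poincar\'e duality so is its adjoint $Z^*:H^3(X)_\tau\to H^1(A)$. The rule
\[
\omega(Z^*\xi,Z^*\eta)=\langle\xi,\eta\rangle_X
\]
therefore defines a unimodular alternating form $\omega$ on $H^1(A)$. Choose a symplectic basis $x_1,y_1,\dots,x_g,y_g$, with $\omega(x_i,y_i)=1$. Then
\begin{equation}\label{E:symp}
\omega(\alpha,\beta)=\sum_i\bigl(\omega(x_i,\alpha)\,\omega(y_i,\beta)-\omega(x_i,\beta)\,\omega(y_i,\alpha)\bigr).
\end{equation}
Taking $\alpha=Z^*Z_*s$ and $\beta=Z^*Z_*t$, we see that $\theta:=\sum_ix_iy_i\in H^2(A)$ is the form $(s,t)\mapsto\langle Z_*s,Z_*t\rangle_X$. By \eqref{E:theta}, $[\Theta_X]=\pm\theta$.

The minimal class $\gamma=[\Theta_X]^{g-1}/(g-1)!$ is thus $\pm\sum_i\prod_{j\neq i}x_jy_j$. Evaluating on pairs of basis vectors gives
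\begin{equation}\label{E:min}
\int_A\gamma\,\alpha\,\beta=\chi\cdot\omega(\alpha,\beta)\qquad(\alpha,\beta\in H^1(A)),
\end{equation}
where $\chi=\pm\int_Ax_1y_1\cdots x_gy_g=\pm\int_A[\Theta_X]^g/g!$. The first expression shows that $\chi$ is a unit in $\ZZ_\ell$, and the second that it is an integer.

\subsection{An explicit one-cycle}
Assume \eqref{E:factor}, and let $f,f'$ be as in Proposition~\ref{P:iso}. Let $F,F':C^{(2)}\to A$ be the morphisms on the symmetric square given by $F(c_1+c_2)=f(c_1)+f(c_2)$ and $F'(c_1+c_2)=f'(c_1)+f'(c_2)$. Let $L$ be a divisor on $A$ of class $\theta$.

\begin{pro}\label{P:min}
The integral one-cycle $M=\deg(f'^*L)\,f_*[C]-F_*F'^*L$ satisfies $\gamma=\chi[M]$.
\end{pro}

\begin{proof}
By \eqref{E:factor} we have $\langle\xi,\eta\rangle_X=\langle\Gamma'^*\xi,\Gamma^*\eta\rangle_C$. In view of \eqref{E:adj}, this means that
\begin{equation}\label{E:mixed}
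\omega(\alpha,\beta)=\langle f'^*\alpha,f^*\beta\rangle_C\qquad(\alpha,\beta\in H^1(A)).
\end{equation}
For $a\in H^1(C)$ put $\tilde a=\operatorname{pr}_1^*a+\operatorname{pr}_2^*a\in H^1(C\times C)$. When a product of four such classes is expanded, the only terms that survive are the six with two factors from each copy of $C$. This gives the classical identity (cf.\ \cite{Mac})
\[
\frac12\int_{C\times C}\tilde a_1\tilde a_2\tilde a_3\tilde a_4
=\langle a_1,a_2\rangle\langle a_3,a_4\rangle-\langle a_1,a_3\rangle\langle a_2,a_4\rangle+\langle a_1,a_4\rangle\langle a_2,a_3\rangle .
\]
The map $C\times C\to C^{(2)}$ has degree $2$. It pulls $F^*\alpha$ back to $\widetilde{f^*\alpha}$, and $F'^*\alpha$ back to $\widetilde{f'^*\alpha}$. Apply the identity to $(f'^*x_i,\,f'^*y_i,\,f^*\alpha,\,f^*\beta)$ and sum over $i$. The first terms add up to $\deg(f'^*L)\langle f^*\alpha,f^*\beta\rangle_C$. By \eqref{E:mixed} and \eqref{E:symp}, the others add up to $-\omega(\alpha,\beta)$. Hence
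\[
\int_{C^{(2)}}F'^*\theta\cup F^*(\alpha\beta)=\deg(f'^*L)\int_Cf^*(\alpha\beta)-\omega(\alpha,\beta).
\]
By the projection formula, $\int_A[M]\,\alpha\,\beta=\omega(\alpha,\beta)$. The products $\alpha\beta$ span $H^2(A)$, so \eqref{E:min} and Poincar\'e duality give $\gamma=\chi[M]$.
\end{proof}

In fact $\chi=\pm1$ here, since $\chi^2=\deg\Theta_X$ \cite[\S16]{Mum}.

\section{Proofs of Theorems \ref{T:main} and \ref{T:dual}}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that there is a strict cohomological $\ZZ$-decomposition. Proposition~\ref{P:curve} gives (1), (2), (4) and \eqref{E:factor}. Proposition~\ref{P:univ} gives (3), (3$'$) and (5). By Lemma~\ref{L:Z}, $\Theta_X$ is well defined. Propositions~\ref{P:iso} and~\ref{P:min} show that it is an isomorphism and that (6) holds.

Conversely, assume (1)--(6), so that \S\ref{SS:form} applies. Write $\gamma=\sum_an_a\,i_{a*}[C_a]$ for curves $C_a$ and morphisms $i_a:C_a\to A$, and put $\Gamma_a=(i_a\times\id)^*Z$. For $\xi,\eta\in H^3(X)$, formula \eqref{E:min} gives
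\[
\chi\,\langle\xi,\eta\rangle_X=\sum_an_a\langle\Gamma_a^*\xi,\Gamma_a^*\eta\rangle_{C_a}
=\Bigl\langle\sum_an_a\Gamma_{a*}\Gamma_a^*\xi,\ \eta\Bigr\rangle_X .
\]
By (4) the pairing is perfect, so
\[
\Pi=\chi^{-1}\sum_an_a\,\Gamma_a\circ{}^t\Gamma_a\ \in\ \CH^3(X\times X)\otimes\ZZ_\ell
\]
acts as the identity on $H^3(X)$. Each $\Gamma_a$ is represented by a cycle of dimension $2$, whose image in $X$ lies in a divisor. Hence $\Pi$ is supported on $D\times X$ for some divisor $D$.

By (1), (4) and Poincar\'e duality, $H^1(X)=H^5(X)=0$. The K\"unneth formula now shows that
\[
[\Delta_X]-[\Pi]\ \in\ \bigoplus_{i=0}^3H^{2i}(X)\otimes H^{6-2i}(X).
\]
By (2), this class is a $\ZZ_\ell$-linear combination of classes $[V\times V']$, where $V$ has codimension $i$ and $V'$ has dimension $i$. Let $Z_2$ be the sum of the terms with $i=0$, and let $Z_1$ be the sum of $\Pi$ and the other terms. This is a strict cohomological $\ZZ_\ell$-decomposition.
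\end{proof}

\begin{rem}
The converse allows $n_a\in\ZZ_\ell$. Also, if $X$ and the cycles in (2), (5) and (6) are defined over a perfect field with algebraic closure $k$, then so are $Z_1$ and $Z_2$. This is the form of the converse stated in \cite[Thm.~15.1]{ACMV}.
\end{rem}

For Theorem~\ref{T:dual}, recall that $A$ has a model over $K$ for which $\phi$ is Galois-equivariant \cite[Thm.~4.4]{ACMV17}. We need one fact that was not used above: the image of $\lambda\otimes\QQ_\ell$ equals $\Gamma_*H^1(C,\QQ_\ell)$ for some family $(C,\Gamma)$. Indeed, both are the first step of the coniveau filtration, by \cite[Prop.~5.2]{Su} (see also \cite[Prop.~2.1]{ACMV21}) and \cite[Prop.~1.1]{ACMV20}.

\begin{proof}[Proof of Theorem~\ref{T:dual}]
(1) Choose $(C,\Gamma)$ with $\Gamma_*H^1(C,\QQ_\ell)=H^3(X_k,\QQ_\ell)$. By duality $\Gamma^*$ is injective on $H^3(X_k)_\tau$, hence on $T_\ell\A^2(X_k)$. Being regular, $\Gamma^*$ factors through $\phi$. So $T_\ell\phi$ is injective, and Lemma~\ref{L:Z} shows that $\Theta_Z$ is independent of $Z$. It is an isogeny by \eqref{E:theta}, because $\iota\otimes\QQ_\ell$ is bijective. Every Galois conjugate of $Z$ is again a universal cycle, so $\Theta_Z$ is Galois-invariant and descends to $K$.

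(2) A stably rational smooth projective variety has a strict integral decomposition of the diagonal in the Chow group \cite[\S1]{CTP}, hence in cohomology. Apply Theorem~\ref{T:main}.
\end{proof}

\appendix

\section{Rationally chain connected threefolds}

In this appendix $X$ is a rationally chain connected smooth projective threefold over $k$, possibly without a universal cycle, and $p$ is the characteristic exponent of $k$. By \cite[Prop.~2.3]{BW}, which builds on \cite{BS}, the map $\phi$ is bijective, and so is $\lambda$ for every prime $\ell\neq p$. Thus $\iota$ is defined and bijective for all these primes.

\begin{lem}\label{L:smooth}
There is a family $(C,\Gamma)$ for which $f_*:J(C)\to A$ is smooth and surjective.
\end{lem}

\begin{proof}
Since $\phi$ is surjective and we may take disjoint unions of families, a family maximizing $\dim f_*J(C)$ has $f_*$ surjective. This suffices if $p=1$. Otherwise, factor a surjective $f_*$ as
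\[
J(C)\longrightarrow A'=J(C)/(\ker f_*)_{\mathrm{red}}\xrightarrow{\ \pi\ }A.
\]
The first map is smooth and $\pi$ is a purely inseparable isogeny. Choose the family so that $\deg\pi$ is minimal. Adjoining a second family $(C_1,\Gamma_1)$ replaces $A'$ by an intermediate quotient $A'\to A''\to A$, and $A'=A''$ by minimality. So $\phi\Gamma_{1*}$ always lifts to $A'$. In other words, $\phi'=\pi^{-1}\phi:\A^2(X)\to A'(k)$ satisfies the regularity condition whenever the parameter space has dimension $1$.

Let $T$ be any smooth parameter space, with cycle $Z$, and let $u$ be a regular function on an open subset of $A'$. The function $y(t)=u(\phi'(Z_t))$ is defined on an open subset of $T$. It is regular on every smooth one-dimensional subvariety, and $y^{p^n}$ is regular for some $n$. If $n\geq1$, then $d(y^{p^n})$ vanishes along all such subvarieties, so it is zero. Then $y^{p^n}$ is the $p$th power of a regular function, which must be $y^{p^{n-1}}$. By induction $y$ is regular. Hence $\phi'$ is a regular homomorphism, the universal property of $\phi$ gives a section of $\pi$, and $\deg\pi=1$.
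\end{proof}

For such a family, the kernel of $f^*:\widehat A\to J(C)$ is Cartier dual to the \'etale group $\pi_0(\ker f_*)$. It is therefore finite of multiplicative type.

\begin{pro}\label{P:RCC}
There is a unique homomorphism $\Theta_X:A\to\widehat A$ satisfying \eqref{E:theta} for all $\ell\neq p$. It is a symmetric isogeny whose degree is a power of $p$, and it equals $\Theta_Z$ for any universal cycle $Z$. If $X$ is defined over a perfect field $K$ with algebraic closure $k$, then so is $\Theta_X$.
\end{pro}

\begin{proof}
Formula \eqref{E:theta} defines a bijection $\Theta_\ell:T_\ell A\to T_\ell\widehat A$. For a family $(C,\Gamma)$, let $h:A\to J(C)$ be the homomorphism with $h\phi=\Gamma^*$. By \eqref{E:iota} and adjunction, $T_\ell h=-f^*\Theta_\ell$.

Take the family of Lemma~\ref{L:smooth}. The last equality shows that $h(A)\subseteq f^*(\widehat A)$. So $h=-f^*\Theta_X$ for a unique $\Theta_X\in\operatorname{Hom}(A,\widehat A)\otimes\QQ$, and $\Theta_X$ induces $\Theta_\ell$ for every $\ell\neq p$. It is symmetric because the form \eqref{E:theta} is alternating. To see that it is an isogeny of $p$-power degree, it remains to check that it is integral on $p$-divisible groups when $p>1$. These are the products of their \'etale, local-local and multiplicative parts. On the first two parts $f^*$ is a monomorphism, so $\Theta_X$ is integral there because $h$ is. By symmetry, its multiplicative part is dual to its \'etale part, so it is integral too.

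Uniqueness is clear, and the comparison with $\Theta_Z$ is Lemma~\ref{L:Z}. By the first paragraph,
\begin{equation}\label{E:char}
\Gamma^*=-f^*\Theta_X\,\phi\quad\text{on }\A^2(X)
\end{equation}
for every family. This property characterizes $\Theta_X$ and is stable under Galois conjugation, which gives descent.
\end{proof}

In \cite[Thm.~1(1), Thm.~12.12(2)]{ACMV} this isogeny is asserted to be purely inseparable. The following example shows that it need not be. It also shows that \cite[Property~2.4]{BW} can fail for a rationally chain connected threefold.

\begin{exa}
Let $p$ be odd and let $k$ be an algebraic closure of $\overline{\mathbb F}_p((t))$. For an involution $\sigma$ of a smooth projective variety $Y$, let $Y_\sigma$ be the quotient of the blow-up of $Y$ along the fixed locus. It is smooth, and the blow-up defines a correspondence $Q$ from $Y$ to $Y_\sigma$ with $Q^*Q_*=1+\sigma$ on Chow groups. We use that cycle classes in Hodge cohomology are compatible with correspondences \cite[\S3]{CR}.

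\emph{The threefold.} Let $E_0/\mathbb F_p$ be a supersingular elliptic curve with Frobenius endomorphism $\varpi$. On $E_0\times E_0$, let $D_0$ be the graph of $\varpi$ minus the graph of $-\varpi$. Its Hodge class is zero, since $\pm\varpi$ both kill $H^0(\Omega^1)$ and $H^1(\mathcal O)$. Let $S=(E_0\times E_0)_{-1}$ be the Kummer surface over $\overline{\mathbb F}_p$, and put $D=Q_*D_0$. Then $D$ has zero class in $H^1(S,\Omega^1)$. Also $D\notin p\Pic(S)$, because $Q^*D=2D_0$ induces the endomorphism $4\varpi$, which is not divisible by $p$. The involution $(1,-1)$ induces an involution $\sigma$ of $S$ with $\sigma D=-D$.

Let $E$ be the Tate curve $\mathbb G_m/t^{p\ZZ}$, and let $d\in E(k)$ be the class of $t$, a point of order $p$. Put
\[
X=(S\times E)_{(\sigma,-1)},\qquad z=D\times([d]-[0])\in\A^2(S\times E).
\]
The general fiber of $X\to E/{\pm1}=\mathbb P^1$ is $S$, which is unirational \cite[Thm.~1.1]{Shi}, and a fixed point of $\sigma$ gives a section. So $X$ is rationally chain connected. The class $z$ is killed by $p$ and is invariant under $(\sigma,-1)$, so that $Q^*Q_*z=2z$.

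\emph{The class $z$ is nonzero.} Otherwise it would vanish over a finite extension of $\overline{\mathbb F}_p((t))$, say of ramification index $n$. Over that extension $E$ has a regular model $\mathcal E$ whose special fiber is a polygon of lines $P_i$, $i\in\ZZ/pn$, with $0$ meeting $P_0$ and $d$ meeting $P_n$. Consider
\[
\CH^2(S\times\mathcal E)\longrightarrow\Pic(S)/pn,\qquad
y\longmapsto\sum_i i\cdot\operatorname{pr}_{S*}(y|_{S\times P_i}).
\]
The classes supported on the special fiber are generated by the $S\times\{\mathrm{pt}\}$ and the $D'\times P_j$ with $D'\in\Pic(S)$. The former restrict to zero on each $S\times P_i$. The latter map to $((j-1)-2j+(j+1))D'=0$. So the map factors through the Chow group of the generic fiber. It sends $z$ to $nD$, which is nonzero modulo $pn$ because $\Pic(S)$ is torsion-free and $D\notin p\Pic(S)$.

\emph{Every family $(C,\Gamma)$ on $S\times E$ satisfies $\Gamma^*z=0$.} The homomorphism $v:E\to J(C)$, $x\mapsto\Gamma^*(D\times([x]-[0]))$, is induced by the divisor class on $C\times E$ obtained by composing $\Gamma$ with $D$. This divisor has zero Hodge class. Its action $H^1(C,\mathcal O)\to H^1(E,\mathcal O)$ is, up to sign, the differential of the dual homomorphism $\hat v$. So that differential vanishes, and $\hat v$ kills the multiplicative part of $J(C)[p]$. By Cartier duality $v$ kills the \'etale part of $E[p]$. In particular $\Gamma^*z=v(d)=0$.

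\emph{Conclusion.} Since $\phi$ is injective and $2z\neq0$, the point $a=\phi(Q_*z)\in A(k)$ has order $p$. Take the family $(C,\Gamma)$ on $X$ given by Lemma~\ref{L:smooth}. The previous paragraph, applied to ${}^tQ\circ\Gamma$, and \eqref{E:char} give $f^*\Theta_X(a)=0$. The kernel of $f^*$ is of multiplicative type, so it has no point of order $p$. Hence $\Theta_X(a)=0$, and $\Theta_X$ is not purely inseparable.
\end{exa}

\end{document}
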